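\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\caly}{\mathcal{Y}}

\begin{document}

\begin{center}
{\bf A Direct Proof of Large Deviations for Fractional Stochastic Equations\\
with Polynomial Drift and Multiplicative Noise on Unbounded Domains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of B.~Wang's large deviation principle for the fractional stochastic reaction-diffusion equation on $\R^n$ with polynomial drift of any degree and multiplicative noise. We first subtract a finite-dimensional function of the Brownian path from the solution, and compare the result with one fixed solution of the control equation. A single supermartingale estimate then transfers Schilder's theorem to the stochastic equation, and also shows that the rate function is good. The argument needs no tail estimates, compact embeddings, moment bounds, change of measure or weak convergence theory. We finally show that the principle holds in $L^p(0,T;L^p(\R^n))$ without the strong dissipativeness assumed in earlier work.
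\end{abstract}

\section{Introduction}

This paper concerns the large deviation principle (LDP), as $\eps\to0$, for the It\^o equation
\be\label{eq}
du^\eps+(-\Delta)^\alpha u^\eps\,dt+F(t,x,u^\eps)\,dt
=g(t,x)\,dt+\sqrt\eps\,\sigma(t,x,u^\eps)\,dW,\qquad x\in\R^n,\ t>0,
\ee
with deterministic initial condition
\be\label{ic}
u^\eps(0)=u_0\in L^2(\R^n).
\ee
Here $\alpha,\eps\in(0,1)$ and $g\in L^2_{loc}(\R;L^2(\R^n))$. The drift $F$ grows like $|u|^{p-1}$ for an arbitrary $p\ge2$, the coefficient $\sigma$ is Lipschitz in $u$, and $W$ is a cylindrical Wiener process.

For reaction-diffusion equations on bounded domains, the LDP with polynomial drift is due to \cite{CR,RZ}. Wang \cite[Theorem 4.1]{W23} proved it for \eqref{eq}--\eqref{ic} in $C([0,T],L^2(\R^n))\cap L^2(0,T;H^\alpha(\R^n))$. Under a strong dissipativeness condition, he extended it to the intersection of this space with $L^p(0,T;L^p(\R^n))$ \cite[Theorem 5.4]{W23}. His proof uses the weak convergence method of Budhiraja and Dupuis \cite{BD}, and compensates for the lack of compact Sobolev embeddings by uniform estimates on the spatial tails of solutions. The extensions \cite{CW,W24,WY} also use the weak convergence method, and the most recent of them, \cite{WY}, still relies on tail estimates.

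For other classes of equations, compact embeddings have been avoided by finite-dimensional approximation and integration by parts \cite{Liu}, by time discretization \cite{CM,WZZ}, and by maximal regularity \cite{TV}. These proofs also follow the weak convergence method. They start from a variational representation and a Girsanov transformation, and then need two separate convergence arguments: one for the control equation with weakly convergent controls, and one for a stochastic equation with random controls.

We replace all of these steps by one estimate, Lemma \ref{key}. Let $u_v$ be the solution of the control equation for a fixed deterministic control $v$. The lemma says that if $\sqrt\eps W$ is close to $\int_0^\cdot v\,dt$, then $u^\eps$ is close to $u_v$, outside an event of probability $e^{-R/\eps}$ with $R$ as large as we wish. To prove it, we approximate the single deterministic function $\sigma(\cdot,u_v)$ by a finite-rank step function $G$, and subtract $z=\int_0^\cdot G\,(\sqrt\eps\,dW-v\,dt)$ from $u^\eps-u_v$. This process is a finite sum of increments of $\sqrt\eps W-\int_0^\cdot v\,dt$, so it is small on the event in question. The price is a term $\int F(u^\eps)z\,dx$, which would normally require a bound on $u^\eps$ in $L^p$. Lemma \ref{mono} absorbs it by mixing the monotonicity of $F$ with a small multiple of its coercivity. As a result, no a priori estimate is needed, and the unboundedness of the domain plays no role.

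Deriving an LDP from an estimate of this type is the method of Azencott \cite{Az} and Priouret \cite{Pr}; see also \cite{BC,Ga}. In its usual form, as in \cite{Fa} for a stochastic Schr\"odinger equation, the continuity of $v\mapsto u_v$ is verified separately, and the estimate is proved by a change of measure and a time discretization of the solution. Here the continuity is a consequence of the estimate, and neither tool is needed. Two further devices are borrowed. The process $z$ is modelled on the auxiliary integrals in \cite[Section 3]{Liu}, and raising a regularized squared distance to the power $1/\eps$ is the argument of \cite[Lemma 5.6.18]{DZ}. Our contribution is to combine them, through Lemma \ref{mono}, into a single estimate that gives the whole theorem. Apart from basic stochastic calculus, we quote only Schilder's theorem, the existence of $u^\eps$, and It\^o's formula for the square of the norm.

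Section 2 contains the large deviation criterion, and Section 3 the assumptions. In Section 4 we prove the first theorem of \cite{W23}. In Section 5 we prove the second, with its extra hypothesis removed.

\section{Quasi-continuity method for large deviations}

Fix $T>0$. Let $W=(W_k)_{k\ge1}$ be a sequence of independent standard Wiener processes on a filtered probability space $(\Omega,\mathcal F,\{\mathcal F_t\},P)$ with the usual conditions. Thus $W$ is a cylindrical Wiener process in $l^2$.

A family $\{\xi^\eps\}$ of random variables in a Polish space satisfies the LDP with good rate function $I$ if the sets $\{I\le N\}$, $N<\infty$, are compact, and
\[
\liminf_{\eps\to0}\eps\log P(\xi^\eps\in\mathcal U)\ge-\inf_{\mathcal U}I,
\qquad
\limsup_{\eps\to0}\eps\log P(\xi^\eps\in\mathcal C)\le-\inf_{\mathcal C}I
\]
for all open sets $\mathcal U$ and closed sets $\mathcal C$. Throughout, $\inf\emptyset=\infty$.

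Let $\caly=C([0,T],\R)^{\N}$ with the product topology. For $v\in L^2(0,T;l^2)$, put
\[
h_v=\int_0^\cdot v(t)\,dt\in\caly,\qquad J(h_v)=\frac12\int_0^T\|v(t)\|_{l^2}^2\,dt,
\]
and let $J=\infty$ at all other points of $\caly$. The next statement is Schilder's theorem for finitely many coordinates \cite[Theorem 5.2.3]{DZ}, passed to the projective limit \cite[Theorem 4.6.1]{DZ}.

\begin{prop}\label{schilder}
The family $\{\sqrt\eps W\}$ satisfies the LDP in $\caly$ with good rate function $J$.
\end{prop}

The following criterion is Azencott's, except that $\Phi$ is not assumed to be continuous on the level sets of $J$. We claim no novelty for it, but include the proof.

\begin{prop}\label{transfer}
Let $\{\xi^\eps\}$ be random variables on $\Omega$ with values in a Polish space $(E,d)$, and let $\Phi:\{J<\infty\}\to E$ be any map. Assume:
\begin{enumerate}
\item[{\bf (H)}] For every $h\in\{J<\infty\}$ and $\delta,R>0$, there is an open neighborhood $O=O(h,\delta,R)$ of $h$ in $\caly$ such that
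\[
P\big(\sqrt\eps W\in O,\ d(\xi^\eps,\Phi(h))\ge\delta\big)\le e^{-R/\eps},\qquad\forall\ \eps\in(0,1).
\]
\end{enumerate}
Then $\{\xi^\eps\}$ satisfies the LDP in $E$ with good rate function $I(\phi)=\inf\{J(h):\Phi(h)=\phi\}$.
\end{prop}

\begin{proof}
{\bf Level sets.} Let $J(h)\le N$, $\delta>0$, $R=N+1$ and $O=O(h,\delta,R)$. Take $h'\in O$ with $J(h')\le N$, and let $O'=O(h',\delta,R)$. Since $h'\in O\cap O'$, Proposition \ref{schilder} gives $P(\sqrt\eps W\in O\cap O')>2e^{-R/\eps}$ for small $\eps$. By {\bf(H)}, some value of $\xi^\eps$ is within $\delta$ of both $\Phi(h)$ and $\Phi(h')$, and so $d(\Phi(h),\Phi(h'))<2\delta$. Thus $\Phi$ is continuous on each compact set $\{J\le N\}$. It follows that $\{I\le N\}=\bigcap_{N'>N}\Phi(\{J\le N'\})$ is compact.

{\bf Lower bound.} Let $\mathcal U$ be open and $\Phi(h)\in\mathcal U$. Choose $\delta$ such that $\mathcal U$ contains the $\delta$-ball about $\Phi(h)$, and choose $R>J(h)$. Then
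\[
P(\xi^\eps\in\mathcal U)\ge P\big(\sqrt\eps W\in O(h,\delta,R)\big)-e^{-R/\eps}.
\]
By Proposition \ref{schilder}, $\liminf\eps\log P(\xi^\eps\in\mathcal U)\ge-J(h)$. Now optimize over $h$.

{\bf Upper bound.} Let $\mathcal C$ be closed and $0<R<\inf_{\mathcal C}I$; if there is no such $R$, the bound is trivial. If $J(h)\le R$, then $\Phi(h)\notin\mathcal C$, so {\bf(H)} gives an open $O_h\ni h$ with $P(\sqrt\eps W\in O_h,\ \xi^\eps\in\mathcal C)\le e^{-R/\eps}$. Finitely many of these sets, say $m$, cover $\{J\le R\}$. If $O$ is their union, then
\[
P(\xi^\eps\in\mathcal C)\le m\,e^{-R/\eps}+P(\sqrt\eps W\notin O).
\]
Since $J>R$ outside $O$, Proposition \ref{schilder} gives $\limsup\eps\log P(\xi^\eps\in\mathcal C)\le-R$. Now let $R\uparrow\inf_{\mathcal C}I$.
\end{proof}

\section{Existence and uniqueness of solutions}

We work under the hypotheses of \cite{W23}. The function $F:\R\times\R^n\times\R\to\R$ is continuous, and for some $p\ge2$ and $\lambda_1,\lambda_2>0$,
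\begin{gather}
F(t,x,0)=0,\qquad F(t,x,s)s\ge\lambda_1|s|^p-\psi_1(t,x),\qquad \partial_sF(t,x,s)\ge-\psi_3(t,x),\label{F1}\\
|F(t,x,s_1)-F(t,x,s_2)|\le\lambda_2\big(\psi_2(t,x)+|s_1|^{p-2}+|s_2|^{p-2}\big)|s_1-s_2|,\label{F2}
\end{gather}
where $\psi_1\in L^1_{loc}(\R,L^1(\R^n))$ and $\psi_2,\psi_3\in L^\infty_{loc}(\R,L^\infty(\R^n))\cap L^1_{loc}(\R,L^1(\R^n))$. The noise coefficient is
\be\label{S1}
\sigma(t,x,s)=\sigma_1(t,x)+\kappa(x)\sigma_2(t,x,s),\qquad
\sigma_1\in C(\R,L^2(\R^n,l^2)),\quad\kappa\in L^2(\R^n)\cap L^\infty(\R^n),
\ee
where $\sigma_2=(\sigma_{2,k})_{k\ge1}$ is measurable and, with $\sum_k(\alpha_k^2+\beta_k^2+\gamma_k^2)<\infty$,
\be\label{S2}
|\sigma_{2,k}(t,x,s_1)-\sigma_{2,k}(t,x,s_2)|\le\alpha_k|s_1-s_2|,\qquad
|\sigma_{2,k}(t,x,s)|\le\beta_k+\gamma_k|s|.
\ee

Let $H=L^2(\R^n)$, with norm $\|\cdot\|$ and inner product $(\cdot,\cdot)$. Let $V=H^\alpha(\R^n)$, with $\|a\|_V^2=\|a\|^2+\|(-\Delta)^{\alpha/2}a\|^2$. We write $\|\cdot\|_p$ for the norm of $L^p(\R^n)$, put $q=p/(p-1)$, and set
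\[
X=V\cap L^p(\R^n),\qquad \cale=C([0,T],H)\cap L^2(0,T;V),\qquad \cale_p=\cale\cap L^p(0,T;L^p(\R^n)).
\]
Each intersection carries the sum of the norms. Define $A(t,\cdot):X\to X^*$ and $\sigma(t,\cdot):H\to\call_2$ by
\[
A(t,a)=(-\Delta)^\alpha a+F(t,\cdot,a),\qquad \sigma(t,a)\zeta=(\sigma(t,\cdot,a(\cdot)),\zeta)_{l^2},
\]
where $\call_2$ is the space of Hilbert-Schmidt operators from $l^2$ to $H$. The letter $C$ denotes constants that depend only on $T$ and the data in \eqref{F1}--\eqref{S2}.

Let $L=\|\psi_3\|_{L^\infty((0,T)\times\R^n)}$. For $t\in[0,T]$, the hypotheses give
\begin{gather}
|F(t,x,s)|\le C(|s|+|s|^{p-1}),\label{growth}\\
Q(t,x,s_1,s_2):=\big(F(t,x,s_1)-F(t,x,s_2)\big)(s_1-s_2)+L(s_1-s_2)^2\ge0,\label{Q}\\
\|\sigma(t,0)\|_{\call_2}\le C,\qquad\|\sigma(t,a)-\sigma(t,b)\|_{\call_2}\le C\|a-b\|,\quad a,b\in H.\label{lip}
\end{gather}
If $u\in\cale_p$, then splitting $F(\cdot,\cdot,u)$ according to whether $|u|\le1$ shows that $A(\cdot,u)\in L^2(0,T;V^*)+L^q(0,T;L^q(\R^n))$.

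The solution $u^\eps$ is provided by the following result of \cite{W19}, from which \cite{W23} also starts.

\begin{prop}\label{wp}
Assume \eqref{F1}--\eqref{S2}, and let $u_0\in H$, $g\in L^2(0,T;H)$ and $\eps\in(0,1)$. Then there is a unique adapted process $u^\eps$ with paths in $\cale_p$ such that, almost surely, for all $t\in[0,T]$,
\[
u^\eps(t)+\int_0^tA(s,u^\eps)\,ds=u_0+\int_0^tg\,ds+\sqrt\eps\int_0^t\sigma(s,u^\eps)\,dW\quad\text{in }X^*.
\]
\end{prop}

We use It\^o's formula in the form of \cite[Theorem 2.1]{GS}. Let $y$ be adapted with paths in $\cale_p$, and suppose $dy=(f_1+f_2)\,dt+\Sigma\,dW$ in $X^*$. Here $f_1$, $f_2$ and $\Sigma$ are progressively measurable, with paths in $L^2(0,T;V^*)$, $L^q(0,T;L^q(\R^n))$ and $L^2(0,T;\call_2)$, respectively. Then
\be\label{ito}
d\|y\|^2=\big(2\langle f_1+f_2,y\rangle+\|\Sigma\|_{\call_2}^2\big)\,dt+2(y,\Sigma\,dW).
\ee

\section{Large deviation principles of stochastic equations}

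For $v\in L^2(0,T;l^2)$, let $u_v$ be the solution of the control equation
\be\label{control}
\frac{du_v}{dt}+A(t,u_v)=g+\sigma(t,u_v)v,\qquad u_v(0)=u_0,
\ee
and define
\be\label{rate}
I(\phi)=\inf\Big\{\frac12\int_0^T\|v(t)\|_{l^2}^2\,dt:\ v\in L^2(0,T;l^2),\ u_v=\phi\Big\}.
\ee
The goal of this section is the following result, which is \cite[Theorem 4.1]{W23}.

\begin{thm}\label{main}
Under \eqref{F1}--\eqref{S2}, the solutions $\{u^\eps\}$ of \eqref{eq}--\eqref{ic} satisfy the LDP in $C([0,T],H)\cap L^2(0,T;V)$ with good rate function \eqref{rate}.
\end{thm}

We first check, by the usual Picard iteration, that $u_v$ is well defined.

\begin{lem}\label{exist}
For every $v\in L^2(0,T;l^2)$, problem \eqref{control} has a unique solution $u_v\in\cale_p$.
\end{lem}

\begin{proof}
Given $\phi\in C([0,T],H)$, apply Proposition \ref{wp} with zero noise coefficient and with forcing $g+\sigma(\cdot,\phi)v\in L^2(0,T;H)$. This gives a solution $\Gamma\phi\in\cale_p$ of the resulting deterministic equation. By \eqref{Q}, \eqref{lip}, \eqref{ito} and Gronwall's inequality,
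\[
\|\Gamma\phi_1(t)-\Gamma\phi_2(t)\|^2\le C\int_0^t\|v(s)\|_{l^2}^2\,\|\phi_1(s)-\phi_2(s)\|^2\,ds.
\]
Hence $\Gamma$ is single-valued, and the square of the Lipschitz constant of $\Gamma^m$ on $C([0,T],H)$ is at most $(C\|v\|_{L^2(0,T;l^2)}^2)^m/m!$. Therefore $\Gamma$ has exactly one fixed point.
\end{proof}

For $a,b\in X$, put
\[
D(t,a,b)=\|a-b\|_V^2+\int_{\R^n}Q(t,x,a,b)\,dx,\qquad
\Theta(t,b)=1+\|\psi_1(t)\|_1+\|b\|^2+\|b\|_p^p.
\]
The next lemma says that the monotonicity of $A$ survives a small shift of the test function. The point is that $\|a\|_p$ does not appear in the error.

\begin{lem}\label{mono}
For almost every $t\in[0,T]$, all $\eta\in(0,\frac12]$, and all $a,b,z\in X$ with $\|z\|_X\le\eta$,
\[
2\langle A(t,a)-A(t,b),\,a-b-z\rangle\ge D(t,a,b)-C\|a-b\|^2-C\eta\,\Theta(t,b).
\]
\end{lem}

\begin{proof}
We omit the arguments $(t,x)$. First let $a,b,c$ be real numbers and $m=|b|+|c|$. By \eqref{F1}, \eqref{growth} and Young's inequality,
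\begin{align}
(F(a)-F(b))(a-b-c)&\ge\lambda_1|a|^p-\psi_1-C(|a|+|a|^{p-1})m-C(m+m^{p-1})(|a|+m)\notag\\
&\ge\tfrac12\lambda_1|a|^p-\psi_1-C(a^2+m^2+m^p).\label{point}
\end{align}
Now let $a,b,z\in X$, $w=a-b$ and $c=z/\eta$. Then $\|c\|_X\le1$ and
\[
w-z=(1-\eta)w+\eta(w-c).
\]
Use \eqref{Q} for the first summand and \eqref{point} for the second. Since $1\le2(1-\eta)\le2$, we get
\[
2\int_{\R^n}(F(a)-F(b))(w-z)\,dx\ge\int_{\R^n}Q(a,b)\,dx-2L\|w\|^2-C\eta\big(\|a\|^2+\Theta(t,b)\big).
\]
For the linear part,
\[
2\big((-\Delta)^{\alpha/2}w,(-\Delta)^{\alpha/2}(w-z)\big)\ge\|(-\Delta)^{\alpha/2}w\|^2-\|(-\Delta)^{\alpha/2}z\|^2\ge\|w\|_V^2-\|w\|^2-\eta.
\]
Add the last two inequalities and use $\|a\|^2\le2\|w\|^2+2\|b\|^2$.
\end{proof}

We come to the main estimate. The deviation of $u\in\cale_p$ from $u_v$ will be measured by
\[
\Lambda_v(u)=\sup_{0\le t\le T}\|u(t)-u_v(t)\|^2+\int_0^TD(t,u(t),u_v(t))\,dt.
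\]

\begin{lem}\label{key}
For every $v\in L^2(0,T;l^2)$ and $r,R>0$, there is an open neighborhood $O$ of $h_v$ in $\caly$ such that
\[
P\big(\sqrt\eps W\in O,\ \Lambda_v(u^\eps)\ge r\big)\le e^{-R/\eps},\qquad\forall\ \eps\in(0,1).
\]
\end{lem}

\begin{proof}
Let $\eta\in(0,\frac12]$, to be chosen at the end, and let $B(t)=\sigma(t,u_v(t))$.

{\bf Step 1: the neighborhood.} Since $X$ is dense in $H$, the step functions
\[
G(t)\zeta=\sum_{j=1}^m1_{(s_j,t_j]}(t)\,\zeta_{k_j}e_j,\qquad\zeta\in l^2,
\]
with $e_j\in X$, $k_j\in\N$ and $0\le s_j<t_j\le T$, are dense in $L^2(0,T;\call_2)$. Choose one such that
\be\label{rho}
\rho(t):=\eta^{-1}\|B(t)-G(t)\|_{\call_2}^2\quad\text{satisfies}\quad\int_0^T\rho(t)\,dt\le1.
\ee
The formula $Z_f(t)=\sum_j\big(f_{k_j}(t\wedge t_j)-f_{k_j}(t\wedge s_j)\big)e_j$ defines a continuous map $f\mapsto Z_f$ from $\caly$ to $C([0,T],X)$. Hence
\[
O=\{f\in\caly:\ \|Z_f-Z_{h_v}\|_{C([0,T],X)}<\eta\}
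\]
is an open neighborhood of $h_v$. Put
\[
z(t)=Z_{\sqrt\eps W}(t)-Z_{h_v}(t)=\sqrt\eps\int_0^tG\,dW-\int_0^tGv\,ds,
\qquad\tau=\inf\{t:\|z(t)\|_X\ge\eta\}\wedge T.
\]
Then $\|z\|_X\le\eta$ on $[0,\tau]$, and $\tau=T$ whenever $\sqrt\eps W\in O$.

{\bf Step 2: the energy inequality.} Let $w=u^\eps-u_v$ and $y=w-z$. The process $y$ has paths in $\cale_p$, starts at $0$, and satisfies
\[
dy+\big(A(t,u^\eps)-A(t,u_v)\big)\,dt=(G-B)v\,dt+\sqrt\eps\,\Sigma\,dW,
\qquad\Sigma=\sigma(t,u^\eps)-G.
\]
Define
\[
Y(t)=\eta+\|y(t)\|^2+\int_0^tD(s,u^\eps,u_v)\,ds.
\]
By \eqref{ito}, $dY=\mu\,dt+dM$, where $dM=2\sqrt\eps\,(y,\Sigma\,dW)$ and
\[
\mu=D(t,u^\eps,u_v)-2\langle A(t,u^\eps)-A(t,u_v),w-z\rangle+2((G-B)v,y)+\eps\|\Sigma\|_{\call_2}^2.
\]
On $[0,\tau]$ we have $\eta\le Y$ and $\|w\|^2\le2\|y\|^2+2\eta^2\le2Y$. Lemma \ref{mono}, \eqref{lip} and \eqref{rho} therefore give
\begin{align*}
D(t,u^\eps,u_v)-2\langle A(t,u^\eps)-A(t,u_v),w-z\rangle&\le C\|w\|^2+C\eta\,\Theta(t,u_v)\le C\,\Theta(t,u_v)\,Y,\\
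2((G-B)v,y)&\le\eta\rho+\|v\|_{l^2}^2\|y\|^2\le(\rho+\|v\|_{l^2}^2)\,Y,\\
\|\Sigma\|_{\call_2}^2&\le C\|w\|^2+2\eta\rho\le C(1+\rho)\,Y.
\end{align*}
Consequently, on $[0,\tau]$,
\be\label{drift}
\mu\le\chi Y,\qquad\frac{d\langle M\rangle}{dt}\le4\eps\|y\|^2\|\Sigma\|_{\call_2}^2\le\eps\chi Y^2,
\qquad\text{where }\chi=C\big(\Theta(t,u_v)+\|v\|_{l^2}^2+\rho\big).
\ee
The function $\chi$ is deterministic. By \eqref{rho} and $u_v\in\cale_p$, we have $\int_0^T\chi\,dt\le K$ for a finite $K$ that does not depend on $\eta$ or $\eps$.

{\bf Step 3: the supermartingale.} Let
\[
S(t)=\Big(Y(t)\,e^{-2\int_0^t\chi\,ds}\Big)^{1/\eps}.
\]
By the scalar It\^o formula and \eqref{drift}, the drift of $S$ on $[0,\tau]$ is
\[
\frac S\eps\Big(\frac\mu Y+\frac{1-\eps}{2\eps Y^2}\frac{d\langle M\rangle}{dt}-2\chi\Big)
\le\frac S\eps\Big(\chi+\frac\chi2-2\chi\Big)\le0.
\]
So $S(t\wedge\tau)$ is a positive continuous local supermartingale starting at $\eta^{1/\eps}$, and hence a supermartingale. If $\sqrt\eps W\in O$, then $\tau=T$ and $\Lambda_v(u^\eps)\le3\sup_{t\le\tau}Y(t)$. The maximal inequality for positive supermartingales now yields
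\[
P\big(\sqrt\eps W\in O,\ \Lambda_v(u^\eps)\ge r\big)
\le P\Big(\sup_{t\le\tau}S(t)\ge\big(re^{-2K}/3\big)^{1/\eps}\Big)
\le\Big(\frac{3e^{2K}\eta}r\Big)^{1/\eps}.
\]
It remains to take $\eta=\min\{\frac12,\frac13re^{-2K-R}\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $Q\ge0$, we have $\|u-u_v\|_\cale^2\le2\Lambda_v(u)$. Thus Lemma \ref{key} with $r=\delta^2/2$ gives condition {\bf(H)} for $E=\cale$, $\xi^\eps=u^\eps$ and $\Phi(h_v)=u_v$. Proposition \ref{transfer} completes the proof.
\end{proof}

\section{Large deviation principles without strong dissipativeness}

In \cite[Theorem 5.4]{W23}, the LDP is extended to $\cale_p$ under the additional assumption
\be\label{strong}
\big(F(t,x,s_1)-F(t,x,s_2)\big)(s_1-s_2)\ge\lambda_4|s_1-s_2|^p-\psi_5(t,x)|s_1-s_2|^2,
\ee
with $\lambda_4>0$ and $\psi_5\in L^\infty_{loc}(\R,L^\infty(\R^n))$. Conditions of this kind are also imposed in \cite{CW,WY}. A standard dominated convergence argument from the theory of monotone operators shows that $\Lambda_v$ controls the norm of $\cale_p$ even without \eqref{strong}.

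\begin{lem}\label{lp}
For every $v\in L^2(0,T;l^2)$ and $\delta>0$, there is $r>0$ such that $u\in\cale_p$ and $\Lambda_v(u)<r$ imply $\|u-u_v\|_{\cale_p}<\delta$.
\end{lem}

\begin{proof}
Let $\Lambda_v(u_j)\to0$ and $w_j=u_j-u_v$. We must show that $w_j\to0$ in $\cale_p$. We already know that $w_j\to0$ in $\cale$, and hence in measure on $(0,T)\times\R^n$. Inequality \eqref{point} with $a=u_j$, $b=u_v$ and $c=0$ gives
\[
|w_j|^p\le C\big(Q(t,x,u_j,u_v)+w_j^2\big)+\varphi,
\qquad\varphi=C\big(|\psi_1|+u_v^2+|u_v|^p\big)\in L^1((0,T)\times\R^n).
\]
Therefore
\[
\int_0^T\|w_j\|_p^p\,dt\le C\Lambda_v(u_j)+\int_0^T\!\!\int_{\R^n}\min\{|w_j|^p,\varphi\}\,dx\,dt,
\]
and the right-hand side tends to zero by dominated convergence.
\end{proof}

We conclude with a result that contains \cite[Theorem 5.4]{W23}.

\begin{thm}\label{main1}
Under \eqref{F1}--\eqref{S2} alone, the solutions $\{u^\eps\}$ of \eqref{eq}--\eqref{ic} satisfy the LDP in $C([0,T],H)\cap L^2(0,T;V)\cap L^p(0,T;L^p(\R^n))$ with good rate function \eqref{rate}.
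\end{thm}

\begin{proof}
Lemmas \ref{key} and \ref{lp} give condition {\bf(H)} for $E=\cale_p$, $\xi^\eps=u^\eps$ and $\Phi(h_v)=u_v$. Apply Proposition \ref{transfer}.
\end{proof}

\end{document}
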